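\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ques}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Commutators and maximal ideals of $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the commutators of any $C^*$-algebra span a perfect Lie algebra and generate a semiprime ideal, and we construct AF algebras, one of them simple, with dense maximal ideals. This answers questions of Gardella and Thiel and of Ozawa.
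\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a $C^*$-algebra. For subsets $X,Y\subset A$ we write $XY$ and $[X,Y]$ for the linear spans of the products $xy$ and of the commutators $[x,y]=xy-yx$, where $x\in X$ and $y\in Y$. Ideals are two-sided and are \emph{not} assumed to be closed. The ideal generated by $[A,A]$ is denoted by $I(A)$.

In \cite{GT1} E.~Gardella and H.~Thiel showed that every proper ideal of $A$ lies in a prime ideal, and they applied this to the Lie structure of $A$. That paper and its companion \cite{GT2} leave the following problem open; see \cite[Question 3.5]{GT1} and \cite[Question 7.1 and Remark 7.2]{GT2}.

\begin{ques}\label{q:comm}
Let $A$ be a $C^*$-algebra. Is $[[A,A],[A,A]]=[A,A]$? Is $I(A)=[A,A]^2$, and in particular is $I(A)$ semiprime?
\end{ques}

The first equality is known after passing to closures \cite{Rob,GT1}, and it holds exactly when one assumes $A=I(A)$ \cite[Corollary 3.4]{GT1}. The second is known whenever $I(A)$ is closed \cite[Section 7]{GT2}. However, $I(A)$ can be a proper dense ideal \cite[Example 4.4]{GT2}. For a general $A$ the difficulty is that a commutator is easily expanded in a convergent series of convenient elements, whereas the question asks for a finite sum.

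Since proper ideals lie in prime ideals, one may ask whether a dense proper ideal can even lie in a maximal one. This is a problem of N.~Ozawa from 2017, recorded as open in \cite[Question 2.8]{GT1}.

\begin{ques}\label{q:max}
Is every maximal ideal of a $C^*$-algebra closed?
\end{ques}

The answer is known to be positive for unital and for commutative $C^*$-algebras; see \cite[Section 2]{GT1}.

We answer Question~\ref{q:comm} in the affirmative and Question~\ref{q:max} in the negative.

Our starting point is the argument by which Sh.~Ayupov and K.~Kudaybergenov \cite[Sections 3 and 4]{AK} proved the automatic continuity of ring isomorphisms of Murray--von Neumann algebras. They use a sequence of unitaries, each the square of the next, together with a series $\sum t_kx_k$. Conjugation by the $n$-th unitary changes the sign of $x_n$ and fixes the later terms, and the weights $t_k$ are spread so widely that the earlier terms are negligible. Thus one commutator isolates one term of an infinite sum.

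Here we put the weights on the unitaries. We take $u_k=\exp(i2^kh)$ for a self-adjoint $h$ and form a lacunary series $w=\sum t_k(u_k-1)$. On the elements which $u_k$ is the first to move appreciably, the commutator with $w$ is a small perturbation of the commutator with $t_ku_k$. One element $w$ therefore does the work of infinitely many unitaries, and this turns series into finite sums. For Question~\ref{q:max} we again combine widely separated scales with a shift of matrix units, as in \cite{AK}, this time in order to build an example.

Section~2 collects the facts about ideals, polynomial identities and inner derivations that we need. In Sections~3 and~4 we establish the next two theorems.

\begin{theorem}\label{t:double}
There is an integer $L$ with the following property. For every $C^*$-algebra $A$ and every self-adjoint $h\in A$ there are $w_1,\dots,w_L\in C^*(h)$ such that each commutator $[h,y]$, $y\in A$, has the form
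$$
[h,y]=\sum_{l=1}^L\,[w_l,[w_l,z_l]]
$$
with $z_1,\dots,z_L\in A$. In particular, $[A,A]=[A,[A,A]]$.
\end{theorem}

\begin{theorem}\label{t:semiprime}
For every $C^*$-algebra $A$ the ideal $I(A)$ is semiprime, and $I(A)=I(A)^2$.
\end{theorem}

Section~5 contains our main result on commutators. It concerns the linear span of the values of a noncommutative polynomial, a subject studied in \cite{BK,Rob}, and it says that $M_2(\C)$ is the only test case.

\begin{theorem}\label{t:poly}
Let $f$ be a noncommutative complex polynomial without constant term. Then $[A,A]\subset\spn f(A)$ for every $C^*$-algebra $A$ if and only if $f$ takes a non-scalar value on $M_2(\C)$.
\end{theorem}

\begin{corollary}\label{c:answer}
Every $C^*$-algebra $A$ satisfies
$$
[A,A]=[[A,A],[A,A]]=[[A,A],[A,A]^2]\qquad\text{and}\qquad I(A)=[A,A]^2 .
$$
\end{corollary}

In Section~6, which does not depend on Sections 3--5, we settle Ozawa's problem.

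\begin{theorem}\label{t:max}
\leavevmode
\begin{itemize}
\item[(a)] There is a separable AF algebra which has a dense maximal ideal and all of whose irreducible representations are finite-dimensional.
\item[(b)] There is a separable simple AF algebra which has a dense maximal ideal.
\end{itemize}
\end{theorem}

Here ``simple'' means, as usual, that there are no non-trivial closed ideals.

Several standard tools enter the proofs. We use Arveson's spectral subspaces \cite{Arv} and a Littlewood--Paley decomposition, of the kind used for commutator estimates in \cite{AP}. The elements $w_l$ are Weierstrass functions of $h$, and together they play the role of Assouad's snowflake embedding of the line \cite{Ass}. The passage from Theorem~\ref{t:double} to Theorem~\ref{t:semiprime} rests on the theory of powers of ideals due to Gardella, Kitamura and Thiel \cite{GKT}. We do not settle the stronger question of L.~Robert \cite[Question 2.5]{Rob}, whether $[A,A]$ is always spanned by square-zero elements.

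\section{Preliminaries}

\subsection{Ideals and Lie ideals}

Ideals are understood to be linear subspaces, and $\langle X\rangle$ is the ideal generated by a set $X$. An ideal is \emph{semiprime} if it is an intersection of prime ideals. A subspace $V\subset A$ is a \emph{Lie ideal} if $[A,V]\subset V$. The following computation goes back to Herstein \cite{Her}.

\begin{lemma}\label{l:herstein}
If $V$ is a Lie ideal of $A$, then $\langle[V,V]\rangle\subset V+V^2$ and $[A,V+V^2]\subset V$.
\end{lemma}

\begin{proof}
By the Jacobi identity $[V,V]$ is a Lie ideal. Since $cb=bc+[c,b]$, it follows that $\langle[V,V]\rangle=[V,V]+A[V,V]$. Both assertions now follow from the identities
$$
b[x,y]=[bx,y]-[b,y]x,\qquad [b,xy]=[bx,y]+[yb,x],
$$
applied with $x,y\in V$ and $b\in A$.
\end{proof}

\subsection{Powers of ideals}

An ideal $K$ of a $C^*$-algebra $A$ is a \emph{Dixmier ideal} if it is spanned by its positive part $K_+$, if $0\le a\le b\in K$ implies $a\in K$, and if $x^*x\in K$ implies $xx^*\in K$. We quote the following results from \cite[Theorem A and Sections 3, 4]{GKT}.

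\begin{theorem}\label{t:GKT}
Let $A$ be a $C^*$-algebra.
\begin{itemize}
\item[(i)] For every Dixmier ideal $K$ and every $s>0$ there is a unique Dixmier ideal $K^s$ with positive part $\{a^s:a\in K_+\}$. One has $K^sK^t=K^{s+t}$ and $(K^s)^t=K^{st}$ for all $s,t>0$.
\item[(ii)] Every ideal $J$ is contained in a Dixmier ideal $K$ such that $K^{1+\varepsilon}\subset J$ for all $\varepsilon>0$.
\item[(iii)] An ideal $J$ is semiprime if and only if $J=J^2$.
\end{itemize}
\end{theorem}

By (i), integer powers of $K$ have their usual meaning, and $K^t\subset K^s$ whenever $s\le t$.

\subsection{Polynomial identities}

All polynomials are noncommutative, with complex coefficients and no constant term. We use Posner's theorem in the following form (see \cite[Chapter 1]{Row}). A prime complex algebra which satisfies a non-zero polynomial identity embeds in $M_d(\mathbb F)$, for some $d$ and some field $\mathbb F\supset\C$, in such a way that its image spans $M_d(\mathbb F)$ over $\mathbb F$. As $\C$ is infinite, $M_d(\mathbb F)$ then satisfies all identities of the given algebra.

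\begin{lemma}\label{l:PI}
Let $F$ be a polynomial which is not an identity of $M_2(\C)$. There is an integer $N$ such that $[x,y]^N\in\langle F(A)\rangle$ for every complex algebra $A$ and all $x,y\in A$.
\end{lemma}

\begin{proof}
Let $E$ be the free non-unital algebra on two generators $\xi_1,\xi_2$. Suppose that no power of $[\xi_1,\xi_2]$ lies in $\langle F(E)\rangle$. By Zorn's lemma there is an ideal $Q\supset\langle F(E)\rangle$ which is maximal among the ideals containing none of these powers, and $Q$ is prime.

The algebra $E/Q$ satisfies the identity $F$, hence so does the algebra $M_d(\mathbb F)$ given by Posner's theorem. The assumption on $F$ forces $d=1$. Then $E/Q$ is commutative and $[\xi_1,\xi_2]\in Q$, a contradiction.

Thus $[\xi_1,\xi_2]^N\in\langle F(E)\rangle$ for some $N$. Apply the homomorphism $E\to A$ which sends $\xi_1$ to $x$ and $\xi_2$ to $y$.
\end{proof}

\subsection{Functions of an inner derivation}\label{s:calculus}

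For $b$ in the unitization of $A$ let $\ad b$ be the operator $x\mapsto[b,x]$ on $A$. Fix a self-adjoint $h\in A$ and put $\delta=\ad h$. The operators $e^{is\delta}x=e^{ish}xe^{-ish}$, $s\in\R$, form a norm-continuous group of isometries of $A$. Integrating the derivative in $s$ gives
\begin{equation}\label{e:lip}
\|e^{is\delta}x-x\|\le|s|\,\|\delta x\| .
\end{equation}

Write a function $\phi\in C_c^\infty(\R)$ as $\phi(t)=\int\check\phi(s)e^{ist}\,ds$, and set
$$
\|\phi\|_W=\int|\check\phi(s)|\,ds,\qquad
\phi(\lambda\delta)=\int\check\phi(s)e^{is\lambda\delta}\,ds\quad(\lambda>0).
$$
If $\phi_\mu(t)=\phi(\mu t)$ with $\mu>0$, then $\phi_\mu(\lambda\delta)=\phi(\mu\lambda\delta)$. The map $\phi\mapsto\phi(\lambda\delta)$ is linear and multiplicative, and
\begin{equation}\label{e:calc}
\begin{gathered}
\|\phi(\lambda\delta)\|\le\|\phi\|_W,\qquad
\lambda\delta\,\phi(\lambda\delta)=(t\phi)(\lambda\delta),\\
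e^{i\lambda\delta}\phi(\lambda\delta)=(e^{it}\phi)(\lambda\delta).
\end{gathered}
\end{equation}
Here $t\phi$ and $e^{it}\phi$ denote the products of $\phi$ with the functions $t$ and $e^{it}$. These formulas follow by convolution, integration by parts and translation. By dominated convergence, $\phi(\lambda\delta)\to\phi(0)\,\mathrm{id}$ as $\lambda\to0$. Finally, $\phi(\lambda\delta)$ commutes with left and right multiplication by any continuous function of $h$.

\section{Commutators as sums of double commutators}

This section is devoted to Theorem~\ref{t:double}, which we derive from three lemmas. We keep the notation of \S\ref{s:calculus}.

Choose $\rho\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. The function $\psi(t)=\rho(t)-\rho(2t)$ is supported in $\{\frac12\le|t|\le2\}$. Choose $\eta\in C_c^\infty(\R)$ equal to $1$ on this set and supported in $\{\frac14\le|t|\le4\}$. Since $4<2\pi$, the function $\zeta(t)=\eta(t)/(e^{it}-1)$ also belongs to $C_c^\infty(\R)$. Put
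$$
C=\max\{\|\psi\|_W,\ \|t\psi\|_W,\ \|t\eta\|_W,\ \|\zeta\|_W\},
$$
and fix a positive integer $L$ so large that
\begin{equation}\label{e:L}
\sum_{m=1}^\infty\big(2\cdot2^{-mL/4}+C\,2^{-3mL/4}\big)\le\frac1{2C}.
\end{equation}
Neither $C$ nor $L$ depends on $A$ or $h$.

For $k\in\Z$ define
$$
u_k=e^{i2^kh},\qquad E_k=\{x\in A:\ \eta(2^k\delta)x=x\}.
$$
The $u_k$ are unitaries in the unitization of $A$, and $u_{k+1}=u_k^2$. Each $E_k$ is a closed subspace of $A$. It is invariant under the operators $\phi(\lambda\delta)$ and under left and right multiplication by continuous functions of $h$.

\begin{lemma}\label{l:pieces}
For $y\in A$ the elements $y_k=\delta\,\psi(2^k\delta)y$ satisfy
$$
y_k\in E_k,\qquad\|y_k\|\le C\min\{2^{-k},\|\delta\|\}\,\|y\|,\qquad
[h,y]=\lim_{n\to\infty}\sum_{k=-n}^{n-1}y_k .
$$
\end{lemma}

\begin{proof}
The first assertion holds because $\eta\psi=\psi$. The second follows from \eqref{e:calc}, since $\delta\,\psi(2^k\delta)=2^{-k}(t\psi)(2^k\delta)$. The sum telescopes:
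$$
\sum_{k=-n}^{n-1}y_k=\delta\,\rho(2^{-n}\delta)y-2^{-n}(t\rho)(2^n\delta)y .
$$
The first term on the right tends to $\delta y$, and the second has norm at most $2^{-n}\|t\rho\|_W\|y\|$.
\end{proof}

The next lemma replaces the exact relations of \cite[Lemma 3.1]{AK}. The unitary $u_k$ moves every element of $E_k$ by a definite amount, while the $u_j$ with $j$ much smaller than $k$ almost fix it.

\begin{lemma}\label{l:unitaries}
Let $j,k\in\Z$.
\begin{itemize}
\item[(i)] $\|[u_j,x]\|\le\min\{2,\,C2^{j-k}\}\,\|x\|$ for all $x\in E_k$.
\item[(ii)] The restriction of $\ad u_k$ to $E_k$ is invertible, and its inverse has norm at most $C$.
\end{itemize}
\end{lemma}

\begin{proof}
For all $x\in A$ we have
\begin{equation}\label{e:adu}
[u_j,x]=\big(e^{i2^j\delta}x-x\big)u_j .
\end{equation}
If $x\in E_k$, then $\delta x=2^{-k}(t\eta)(2^k\delta)x$, so $\|\delta x\|\le C2^{-k}\|x\|$. Together with \eqref{e:lip} and \eqref{e:adu} this gives (i).

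By \eqref{e:calc} we have $(e^{i2^k\delta}-\mathrm{id})\,\zeta(2^k\delta)=\eta(2^k\delta)$, and the right-hand side is the identity on $E_k$. All the operators involved commute and preserve $E_k$. Hence, by \eqref{e:adu}, the map $x\mapsto\zeta(2^k\delta)(xu_k^*)$ is a two-sided inverse of $\ad u_k$ on $E_k$. Its norm is at most $C$.
\end{proof}

For $l=1,\dots,L$ set
\begin{equation}\label{e:w}
w_l=\sum_{j\in l+L\Z}2^{-j/4}(u_j-1).
\end{equation}
Since $\|u_j-1\|\le\min\{2,2^j\|h\|\}$, the series converges absolutely, and $w_l\in C^*(h)$.

\begin{lemma}\label{l:invert}
If $k\in l+L\Z$, then the restriction of $\ad w_l$ to $E_k$ is invertible, and its inverse has norm at most $2C\,2^{k/4}$.
\end{lemma}

\begin{proof}
The operator $\ad w_l$ preserves $E_k$. For $x\in E_k$ we have
$$
2^{k/4}[w_l,x]-[u_k,x]=\sum_{m=1}^\infty\Big(2^{-mL/4}[u_{k+mL},x]+2^{mL/4}[u_{k-mL},x]\Big).
$$
By Lemma~\ref{l:unitaries}(i),
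$$
\|[u_{k+mL},x]\|\le2\|x\|,\qquad\|[u_{k-mL},x]\|\le C2^{-mL}\|x\| .
$$
Thus \eqref{e:L} shows that $2^{k/4}\ad w_l-\ad u_k$ has norm at most $1/(2C)$ on $E_k$. By Lemma~\ref{l:unitaries}(ii) and the Neumann series, $2^{k/4}\ad w_l$ is invertible on $E_k$, with inverse of norm at most $2C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:double}]
Let $w_l$ be given by \eqref{e:w}, and let $y_k$ be as in Lemma~\ref{l:pieces}. For $k\in l+L\Z$, two applications of Lemma~\ref{l:invert} give an element $x_k\in E_k$ with
$$
[w_l,[w_l,x_k]]=y_k,\qquad
\|x_k\|\le4C^3\,2^{k/2}\min\{2^{-k},\|\delta\|\}\,\|y\| .
$$
These bounds are summable over $k\in\Z$, so we may define
$$
z_l=\sum_{k\in l+L\Z}x_k\in A .
$$
By the continuity of $\ad w_l$ and by Lemma~\ref{l:pieces},
$$
\sum_{l=1}^L[w_l,[w_l,z_l]]=\lim_{n\to\infty}\sum_{k=-n}^{n-1}y_k=[h,y].
$$
As $A$ is spanned by its self-adjoint elements, we obtain $[A,A]=[A,[A,A]]$.
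\end{proof}

\section{Semiprimeness of the commutator ideal}

Throughout this section $A$ is a $C^*$-algebra and $I=I(A)$. We first observe that a second commutator gains half a power.

\begin{lemma}\label{l:gain}
If $K$ is a Dixmier ideal containing $[A,A]$, then $[A,K]\subset K^{3/2}$.
\end{lemma}

\begin{proof}
By Theorem~\ref{t:GKT}(i), $K$ is spanned by the products $bc$ with $b,c\in K^{1/2}$. For $a\in A$ the commutators $[a,b]$ and $[a,c]$ lie in $K$. Therefore
$$
[a,bc]=[a,b]c+b[a,c]\in KK^{1/2}+K^{1/2}K=K^{3/2}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:semiprime}]
By Theorem~\ref{t:GKT}(ii) there is a Dixmier ideal $K$ with $K^{5/4}\subset I\subset K$. Theorem~\ref{t:double} and Lemma~\ref{l:gain} give
$$
[A,A]=[A,[A,A]]\subset[A,K]\subset K^{3/2}.
$$
Hence
$$
I\subset K^{3/2}\subset K^{5/4}\subset I .
$$
So $I=K^{5/4}$ is a Dixmier ideal, and $I^{6/5}=K^{3/2}=I$. Iterating, we get $I^{s}=I$ for $s=(6/5)^4>2$, and therefore $I^2=I$. By Theorem~\ref{t:GKT}(iii), $I$ is semiprime.
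\end{proof}

We shall use the theorem through the following consequence.

\begin{lemma}\label{l:powers}
Let $J$ be an ideal of $A$. Suppose that there is an integer $N$ such that $[x,y]^N\in J$ for all self-adjoint $x,y\in A$. Then $I\subset J$.
\end{lemma}

\begin{proof}
We may assume that $N$ is even. Choose a Dixmier ideal $K$ with $K^2\subset J\subset K$.

Let $x,y$ be self-adjoint, and consider the self-adjoint element $g=i[x,y]$. Then $|g|^N=g^N\in K$, so $|g|\in K^{1/N}$. The positive and negative parts of $g$ are dominated by $|g|$, whence $g\in K^{1/N}$.

Such elements $g$ span $[A,A]$, and so $I\subset K^{1/N}$. Now Theorem~\ref{t:semiprime} yields
$$
I=I^{2N}\subset(K^{1/N})^{2N}=K^2\subset J.\qedhere
$$
\end{proof}

\section{Spans of values of polynomials}

We now prove Theorem~\ref{t:poly} and Corollary~\ref{c:answer}. For a polynomial $f$ in $r$ variables, $f(A)$ denotes the set of its values on $A^r$. The first lemma is well known; see \cite{BK}.

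\begin{lemma}\label{l:lie}
The subspace $V=\spn f(A)$ is a Lie ideal of $A$.
\end{lemma}

\begin{proof}
Let $b,x_1,\dots,x_r\in A$. The map
$$
t\longmapsto f(x_1+t[b,x_1],\dots,x_r+t[b,x_r])
$$
is a polynomial in $t\in\C$ with values in $V$. By interpolation, its coefficients lie in $V$. The coefficient of $t$ is $[b,f(x_1,\dots,x_r)]$.
\end{proof}

\begin{lemma}\label{l:ideal}
Suppose that $f$ takes a non-scalar value on $M_2(\C)$. Then for every $C^*$-algebra $A$ the subspace $V=\spn f(A)$ satisfies $I(A)\subset V+V^2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:lie}, $\spn f(M_2(\C))$ is a Lie ideal of $M_2(\C)$ which does not consist of scalars. It therefore contains all matrices of trace zero, and in particular it is not commutative. Thus the polynomial
$$
F=[f(x_1,\dots,x_r),f(x_{r+1},\dots,x_{2r})]
$$
is not an identity of $M_2(\C)$.

Lemmas~\ref{l:PI} and~\ref{l:powers} show that $I(A)\subset\langle F(A)\rangle$. Since $\langle F(A)\rangle=\langle[V,V]\rangle$, the assertion follows from Lemma~\ref{l:herstein}.
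\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:poly}]
The condition is necessary, as one sees by taking $A=M_2(\C)$. Conversely, assume that it holds, and put $V=\spn f(A)$. Using Theorem~\ref{t:double}, Lemma~\ref{l:ideal} and Lemma~\ref{l:herstein}, in this order, we obtain
$$
[A,A]=[A,[A,A]]\subset[A,V+V^2]\subset V.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:answer}]
The polynomials
$$
[[x_1,x_2],[x_3,x_4]]\qquad\text{and}\qquad[[x_1,x_2],[x_3,x_4][x_5,x_6]]
$$
take non-scalar values on $M_2(\C)$. Their values on $A$ span $[[A,A],[A,A]]$ and $[[A,A],[A,A]^2]$, respectively, and both spaces are contained in $[A,A]$. By Theorem~\ref{t:poly} they are equal to $[A,A]$.

In particular, $[A,A]\subset[A,A]^2$. Lemma~\ref{l:ideal} with $f=[x_1,x_2]$ now gives
$$
I(A)\subset[A,A]+[A,A]^2=[A,A]^2\subset I(A).\qedhere
$$
\end{proof}

\begin{remark}
Theorem~\ref{t:poly} automatically comes with uniform bounds. Apply it to the commutator of the two generators of the universal $C^*$-algebra generated by two contractions. It follows that there is an integer $m$, depending only on $f$, such that every commutator of two contractions in any $C^*$-algebra is a linear combination of $m$ values of $f$, with all coefficients and all norms of arguments at most $m$.
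\end{remark}

\section{Dense maximal ideals}

The purpose of this section is to prove Theorem~\ref{t:max}. We look for a dense proper ideal $P$ such that the quotient by $P$ is generated, as an ideal, by a single element.

Let $\N=\{1,2,\dots\}$, and let $X$ be the Schreier family. It consists of the empty set and of all non-empty finite sets $x\subset\N$ with $|x|\le\min x$. This is a countable closed subset of $\{0,1\}^\N$. Let $\cK$ be the algebra of compact operators on $\ell^2(\N)$, with matrix units $e_{kl}$.

Denote by $D_n$ the set of functions $F\colon X\to\cK$ such that $F(x)$ depends only on $x\cap[1,n]$ and belongs to $\spn\{e_{kl}:k,l\in x\cap[1,n]\}$. The $D_n$ form an increasing sequence of finite-dimensional $C^*$-algebras, so
$$
D=\overline{\textstyle\bigcup_nD_n}\subset C(X,\cK)
$$
is a separable AF algebra. Every irreducible representation of $D$ is contained in the restriction of an irreducible representation of $C(X,\cK)$, that is, of a point evaluation. Since $\{F(x):F\in D\}\cong M_{|x|}(\C)$, all irreducible representations of $D$ are finite-dimensional.

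Define pairwise orthogonal projections $p_l\in D_l$ by $p_l(x)=e_{ll}$ if $l\in x$, and $p_l(x)=0$ otherwise. Then $q_n=p_1+\dots+p_n$ is the unit of $D_n$. Put
$$
a=\sum_{l=1}^\infty2^{-l}p_l\in D .
$$
Note that $\rank a(x)=|x|$.

For a function $g\colon\N\to\N$ consider the family of $g$-separated sets,
$$
X_g=\{x\in X:\ l\ge g(k)\text{ whenever }k,l\in x\text{ and }k<l\}.
$$
We have $X_g\cap X_{g'}=X_{\max(g,g')}$. Moreover, $X_g$ contains sets of every finite cardinality $n$: start with the element $n$, and choose each further element large enough.

The first lemma shows that on well separated sets a weighted shift transforms $a$ into any prescribed diagonal element, up to rank one.

\begin{lemma}\label{l:shift}
Let $d=\sum_l\varepsilon_lp_l$, where $\varepsilon_l>0$ and $\varepsilon_l\to0$. There are $g\colon\N\to\N$ and $s\in D$ such that
$$
\rank\,(d-s^*as)(x)\le1\qquad\text{for all }x\in X_g .
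$$
\end{lemma}

\begin{proof}
Choose $g$ so that $\varepsilon_l\le4^{-k}$ whenever $l\ge g(k)$. For $l\in\N$ and $x\in X$ put
$$
s_l(x)=(2^k\varepsilon_l)^{1/2}e_{kl}
$$
if $l\in x$, the element $l$ has an immediate predecessor $k$ in $x$, and $l\ge g(k)$. In all other cases put $s_l(x)=0$. This rule depends only on $x\cap[1,l]$, so $s_l\in D_l$. The inequality $l\ge g(k)$ implies $2^k\le\varepsilon_l^{-1/2}$, whence $\|s_l\|\le\varepsilon_l^{1/4}$.

For fixed $x$, the non-zero matrices $s_l(x)$ occupy distinct rows and distinct columns. Therefore
$$
\Big\|\sum_{l=n}^{n'}s_l\Big\|\le\sup_{l\ge n}\varepsilon_l^{1/4},
$$
and the series $s=\sum_ls_l$ converges in $D$.

If $x\in X_g$ is non-empty, then $s_l(x)\neq0$ for every $l\in x$ other than $\min x$. Since $a(x)e_{kl}=2^{-k}e_{kl}$ for $k\in x$, we get
$$
(s^*as)(x)=\sum_{l\in x,\ l\ne\min x}\varepsilon_le_{ll}.
$$
This differs from $d(x)$ by an operator of rank one. For $x=\emptyset$ both operators are zero.
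\end{proof}

By a \emph{rank function} on an algebra $B$ we mean a map $r\colon B\to[0,\infty]$ such that
$$
r(b+c)\le r(b)+r(c),\qquad r(\lambda b)\le r(b),\qquad r(bc)\le\min\{r(b),r(c)\}
$$
for all $b,c\in B$ and $\lambda\in\C$.

\begin{lemma}\label{l:maximal}
Let $B\supset D$ be a $C^*$-algebra for which $(q_n)$ is an approximate unit. Suppose that there are rank functions $r_x$, $x\in X$, on $B$ such that
\begin{equation}\label{e:rank}
\tfrac12\rank F(x)\le r_x(F)\le\rank F(x)+1\qquad(F\in D,\ x\in X).
\end{equation}
Then $B$ has a dense maximal ideal.
\end{lemma}

\begin{proof}
Set
$$
P=\Big\{b\in B:\ \sup_{x\in X_g}r_x(b)<\infty\text{ for some }g\colon\N\to\N\Big\}.
$$
This is an ideal, because the sets $X_g$ are closed under finite intersections. It contains every $q_n$, since $r_x(q_n)\le n+1$, and so it is dense. It does not contain $a$, since $r_x(a)\ge|x|/2$ and $|x|$ is unbounded on every $X_g$.

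We claim that
\begin{equation}\label{e:gen}
B=P+BaB .
\end{equation}
Let $b\in B$. Put $n_0=0$ and $q_0=0$, and choose $0<n_1<n_2<\cdots$ with $\|b-bq_{n_j}\|\le4^{-j}$ for $j\ge1$. Then $\|b(q_{n_{j+1}}-q_{n_j})\|\le4^{-j}$ for $j\ge1$. Hence the series
$$
b'=\sum_{j=0}^\infty2^j\,b(q_{n_{j+1}}-q_{n_j}),\qquad
d=\sum_{j=0}^\infty2^{-j}(q_{n_{j+1}}-q_{n_j})
$$
converge, and $b=b'd$. By Lemma~\ref{l:shift} and \eqref{e:rank} there is $s\in D$ with $d-s^*as\in P$. Thus
$$
b=b'(d-s^*as)+(b's^*)as\in P+BaB,
$$
which proves \eqref{e:gen}.

By Zorn's lemma there is an ideal $M$ which is maximal among the ideals that contain $P$ and do not contain $a$. Any strictly larger ideal contains both $P$ and $a$, so it equals $B$ by \eqref{e:gen}. Therefore $M$ is a maximal ideal. It is dense because it contains $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:max}]
For (a), apply Lemma~\ref{l:maximal} with $B=D$ and $r_x(F)=\rank F(x)$.

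For (b) we embed $C(X)$ in a simple algebra by Goodearl's construction \cite{Goo}. Let $x_1,x_2,\dots$ be a sequence in which every point of $X$ occurs infinitely often. Put
$$
m_j=2^{j+1}(1+|x_j|),\qquad G_0=C(X),\qquad G_j=C(X,M_{m_1\cdots m_j}(\C)).
$$
Let $G$ be the inductive limit with respect to the unital embeddings
$$
G_{j-1}\to G_j,\qquad f\longmapsto\diag(f,\dots,f,f(x_j)),
$$
where $f$ is repeated $m_j-1$ times. As $X$ is totally disconnected, $G$ is an AF algebra.

If $f\in G_i$ is non-zero, there is $j>i$ with $f(x_j)\ne0$. The image of $f$ in $G_j$ then vanishes nowhere on $X$, so it generates $G_j$ as an ideal. Hence $G$ is simple.

Fix $x\in X$. For each $j$, evaluation at $x$ followed by the normalized trace is a tracial state on $G_j$. Extend these to states of $G$, and let $\tau_x$ be a weak$^*$ cluster point of the resulting sequence. Then $\tau_x$ is a tracial state on $G$. Counting diagonal blocks, we find that
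\begin{equation}\label{e:trace}
\tau_x(f)=\lambda f(x)+\sum_{j=1}^\infty\lambda_jf(x_j)\qquad(f\in G_0),
\end{equation}
where
$$
\lambda=\prod_{j=1}^\infty\Big(1-\frac1{m_j}\Big),\qquad
\lambda_j=\frac1{m_j}\prod_{i<j}\Big(1-\frac1{m_i}\Big).
$$
The choice of $m_j$ gives $\frac12\le\lambda\le1$ and $\sum_j\lambda_j|x_j|\le\frac12$.

We have $D\subset C(X)\otimes\cK\subset G\otimes\cK$. Define
$$
B=\overline{\textstyle\bigcup_nq_n(G\otimes\cK)q_n}.
$$
This is a hereditary subalgebra of a separable simple AF algebra, so it is itself a separable simple AF algebra. It contains $D$, and $(q_n)$ is an approximate unit for it.

Let $\pi_x$ be the GNS representation of $\tau_x$. The von Neumann algebra $\pi_x(G)''\,\overline\otimes\,B(\ell^2(\N))$ carries the normal trace $\tau_x\otimes\mathrm{Tr}$. For $b\in B$ let $r_x(b)$ be the value of this trace on the support projection of the image of $|b|$. The left and right supports of an operator are equivalent, and the trace is subadditive on suprema of projections. Hence $r_x$ is a rank function.

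For a contraction $F\in D$ we have $r_x(F)=\lim_n(\tau_x\otimes\mathrm{Tr})(|F|^{1/n})$. By \eqref{e:trace} and monotone convergence,
$$
r_x(F)=\lambda\rank F(x)+\sum_{j=1}^\infty\lambda_j\rank F(x_j),
$$
and by scaling this holds for all $F\in D$. Since $\rank F(x_j)\le|x_j|$, condition \eqref{e:rank} is satisfied, and Lemma~\ref{l:maximal} applies.
\end{proof}

\begin{remark}
The ideal $M$ of Lemma~\ref{l:maximal} is also maximal among ring ideals, which are not required to be linear subspaces. Indeed, $\{b\in B:BbB\subset M\}$ is a proper ideal containing $M$, so it equals $M$. A ring ideal that properly contains $M$ therefore contains $M+BbB=B$ for some $b\notin M$.

Since $M$ is dense, every element of $B/M$ has a representative of norm less than $1$, and so is quasi-invertible. Thus $B/M$ is a simple Jacobson radical ring. The first rings of this kind were found by S\k{a}siada \cite{SC}, and the congruence $d\equiv s^*as$ above resembles the relation used there.
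\end{remark}

\begin{remark}
In Theorem~\ref{t:max}(a) the dimensions of the irreducible representations cannot be bounded. If they are bounded for a $C^*$-algebra $A$, then $A$ satisfies a polynomial identity, and so does $A/M$ for each maximal ideal $M$. A simple ring with a polynomial identity has a unit \cite[Chapter 1]{Row}. Hence $M$ is modular, and therefore closed.
\end{remark}

\end{document}
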